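\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Sym}{\mathtt{S}}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[The degeneracy condition for $E(3,6)$.]
{Modules over the exceptional Lie superalgebra $E(3,6)$:
a short proof of the degeneracy condition.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Kac and A.~Rudakov proved that a generalized Verma module over the
exceptional Lie superalgebra $E(3,6)$ can be reducible only if its
$s\ell(3)$-highest weight is $(p,0)$ or $(0,q)$. Their classification of
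irreducible $E(3,6)$-modules starts from this theorem.

We give a short self-contained proof. In place of a singular vector we
consider a vector of the largest $s\ell(2)$-weight in a submodule, and no
analysis of cases is then needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction.}

The Lie superalgebra $E(3,6)$ is one of the five exceptional members of
V.~Kac's list of simple infinite-dimensional linearly compact Lie
superalgebras \cite{K1}. It was found by I.~Shchepochkina (see \cite{Sh}), and
we use its realization due to S.-J.~Cheng and V.~Kac \cite{CK}.

Its irreducible representations were classified by V.~Kac and A.~Rudakov in
\cite{KR1,KR2,KR3}. The main theorem of \cite{KR1} says that a generalized
Verma module with $s\ell(3)$-highest weight $(p,q)$ is irreducible whenever
$pq\neq0$. Our aim is a short proof of this fact (Theorem~\ref{T:main}).

The proof in \cite{KR1}, the only one we know in the literature, follows the
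method of singular vectors \cite{R}. It describes the $s\ell(3)$-highest
vectors in several tensor products by means of a model of $s\ell(3)$ and
invariant theory, compares leading terms, and excludes the resulting cases one
by one. The recent work on $E(4,4)$ and $E(3,8)$ \cite{CCK1,CCK2} also rests
on singular vectors: their degree is bounded, and then each degree is examined.

We take instead a vector of the largest $s\ell(2)$-weight in a non-zero
submodule. It is automatically divisible by a product $d^+_{123}$ of three odd
elements, and this factor kills the commutator terms that couple the
equations for a singular vector. Three $s\ell(2)$-currents then act on the
vector as partial derivatives, and one cubic identity (Lemma~\ref{L:cubic})
finishes the proof. Apart from the definition of $E(3,6)$, we use only the PBW
theorem and the elementary theory of highest weights for $s\ell(2)$ and
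$s\ell(3)$.

Let us say which ingredients are borrowed. Lemma~\ref{L:kernel} is the case
$pq\neq0$ of Lemmas~3.13 and~3.14 of \cite{KR1}, and the idea of applying it to
the coefficients of a PBW expansion comes from that paper too. The lemma
expresses the irreducibility of typical Kac modules over a periplectic Lie
superalgebra, and our derivation of it through the top exterior power is the
standard one for Kac modules (see \cite{K2,Se}). The action of currents on a
highest weight space was exploited for superconformal algebras by
C.~Mart\'{\i}nez and E.~Zelmanov \cite{MZ} (see also \cite{MMZ}). Our
contribution is the argument of Section~\ref{S:main}.

The ground field is $\CC$.

\section{Induced modules and degeneracy.}

Let $L=\prod_{j\geq-2}\fg_j$ be a $\ZZ$-graded Lie superalgebra, and put
\[
L_-=\fg_{-2}\oplus\fg_{-1},\qquad L_+=\prod_{j>0}\fg_j,\qquad
L_0=\fg_0\oplus L_+ .
\]
A finite-dimensional irreducible $\fg_0$-module $V$ becomes an $L_0$-module if
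we set $L_+V=0$. The corresponding \emph{generalized Verma module} is
\[
M(V)=U(L)\otimes_{U(L_0)}V\cong U(L_-)\otimes V .
\]
It is graded by the non-positive integers. Its component of degree $0$ is $V$,
and its component of degree $-1$ is $\fg_{-1}\otimes V$.

\begin{Definition}
The module $M(V)$, and also its irreducible quotient, is called
\emph{degenerate} if $M(V)$ is reducible.
\end{Definition}

Every non-zero vector of $V$ generates $M(V)$. So, to prove that $M(V)$ is
irreducible, it is enough to find such a vector in each non-zero submodule.

\section{Construction of $E(3,6)$ and some of its brackets.}

The even part of the Lie superalgebra $E(5,10)$ consists of the
divergence-free formal vector fields in $x_1,\dots,x_5$, and the odd part
consists of the closed formal $2$-forms. Vector fields act on forms by the Lie
derivative, and the bracket of forms is the bilinear extension of
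\[
[a\,dx_j\wedge dx_k,\;b\,dx_l\wedge dx_m]=\sum_i\ep_{ijklm}\,ab\,\pt_i ,
\]
where $\pt_i=\pt/\pt x_i$ and $\ep$ is the alternating symbol. The subalgebra
$L=E(3,6)$ is the zero component of the grading of $E(5,10)$ in which
$x_1,x_2,x_3$ have degree $0$, $x_4,x_5$ have degree $1$, and the symbol $d$
has degree $-1/2$. The grading $L=\prod_{j\geq-2}\fg_j$ is given by
$\deg x_i=-\deg\pt_i=2$ and $\deg dx_i=-1/2$.

From now on the indices $i,j,k,l$ run over $1,2,3$ unless we say otherwise.
For $f\in\CC[x_1,x_2,x_3]$ define odd elements of $L$ by
\[
f^+=df\wedge dx_4,\qquad f^-=df\wedge dx_5 ,
\]
and write $d_i^\pm=(x_i)^\pm$. Then
\[
\fg_{-2}=\langle\pt_i\rangle,\qquad
\fg_{-1}=\langle d_i^+,d_i^-\rangle,\qquad
\fg_0=s\ell(3)\oplus s\ell(2)\oplus g\ell(1),
\]
where $s\ell(3)$ and $s\ell(2)$ consist of the divergence-free linear vector
fields in $x_1,x_2,x_3$ and in $x_4,x_5$ respectively. As in \cite{KR1}, let
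\[
h_1=x_1\pt_1-x_2\pt_2,\quad h_2=x_2\pt_2-x_3\pt_3,\quad
h_3=x_4\pt_4-x_5\pt_5,\quad e_3=x_4\pt_5 .
\]
An $s\ell(3)$-weight is a pair of eigenvalues of $h_1,h_2$, and the raising
operators of $s\ell(3)$ are the $x_i\pt_j$ with $i<j$.

From $L_+$ we shall need only the subspaces
\[
Q^\pm=\{f^\pm\mid f\text{ is a quadratic form in }x_1,x_2,x_3\}\subset\fg_1
\]
and the three vector fields $x_ih_3\in\fg_2$. The following relations are
immediate from the definitions:
\begin{gather}
[f^\pm,g^\pm]=0,\qquad
[f^\mp,g^\pm]=\pm\sum_{i,j,k}\ep_{ijk}(\pt_if)(\pt_jg)\,\pt_k ,
\label{E:odd}\\
[X,f^\pm]=(Xf)^\pm\quad\text{for }X\in\fg_{-2}\oplus s\ell(3),
\label{E:fields}\\
[h_3,f^\pm]=\pm f^\pm,\qquad [h_3,e_3]=2e_3,\qquad
[e_3,f^+]=[e_3,\pt_i]=0,
\label{E:sl2}\\
[x_ih_3,\pt_j]=-\delta_{ij}h_3,\qquad [h_3,x_ih_3]=[h_3,\pt_i]=0 .
\label{E:currents}
\end{gather}
In particular $s\ell(3)$ normalizes $Q^\pm$, and
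$[Q^\mp,d_i^\pm]\subset s\ell(3)$.

In $U(L_-)$ the elements $d^\pm_1,d^\pm_2,d^\pm_3$ generate an exterior algebra
$\La^\pm=\bigoplus_{m=0}^3\La^\pm_m$, whose top element
$d^\pm_{123}=d^\pm_1d^\pm_2d^\pm_3$ commutes with $s\ell(3)$. The polynomial
algebra $\Sym=\CC[\pt_1,\pt_2,\pt_3]$ is central in $U(L_-)$. By the PBW
theorem, multiplication gives an isomorphism of vector spaces
\begin{equation}\label{E:PBW}
\La^+\otimes\Sym\otimes\La^-\otimes V\cong M(V).
\end{equation}

\begin{Remark}\label{R:top}
Let $W$ be a vector space and $0\neq u\in\La^\pm\otimes W$. Choose a monomial
in the $d_i^\pm$ of the least degree among those occurring in $u$.
Multiplication by the complementary monomial takes $u$ to a non-zero element
of $d^\pm_{123}\otimes W$. In particular, if $d_i^\pm u=0$ for all $i$, then
$u\in d^\pm_{123}\otimes W$.
\end{Remark}

\section{Two lemmas about $s\ell(3)$-modules.}

Let $V$ be a finite-dimensional irreducible $\fg_0$-module. It is the tensor
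product of an irreducible $s\ell(3)$-module, of highest weight $(p,q)$, and an
irreducible $s\ell(2)$-module, of highest weight $r\geq0$, with $g\ell(1)$
acting by scalars. Thus every $s\ell(3)$-highest vector of $V$ has weight
$(p,q)$.

\begin{Lemma}\label{L:cubic}
If $v\in V$ is an $s\ell(3)$-highest vector, then in $M(V)$
\[
(x_2x_3)^\mp\,(x_1x_3)^\mp\,(x_1x_2)^\mp\;d^\pm_{123}\,v
=\pm\,pq\,(p+q+1)\,v .
\]
\end{Lemma}

\begin{proof}
Take the upper signs, and write $d_i=d_i^+$, $a_1=(x_2x_3)^-$,
$a_2=(x_1x_3)^-$, $a_3=(x_1x_2)^-$. By \eqref{E:odd},
\[
\begin{array}{lll}
{[a_1,d_1]}=h_2, & & \\[2pt]
{[a_2,d_1]}=x_1\pt_2, & {[a_2,d_2]}=-h_1-h_2, & \\[2pt]
{[a_3,d_1]}=-x_1\pt_3,\quad & {[a_3,d_2]}=x_2\pt_3, & {[a_3,d_3]}=h_1 .
\end{array}
\]
Put $v_0=v$ and $v_l=d_lv_{l-1}$. These vectors are killed by the raising
operators, because $x_i\pt_j$ with $i<j$ replaces a factor $d_j$ by the factor
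$d_i$, which is already present. The weights of $v_0,v_1,v_2$ are $(p,q)$,
$(p+1,q)$, $(p,q+1)$. We have $a_kv_0=0$ and
\[
a_kv_l=[a_k,d_l]\,v_{l-1}-d_l\,a_kv_{l-1}.
\]
For $l<k$ the bracket $[a_k,d_l]$ is a raising operator up to sign, so
$a_kv_l=0$ by induction on $l$. Hence $a_kv_k=[a_k,d_k]\,v_{k-1}$, that is,
\[
a_3v_3=p\,v_2,\qquad a_2v_2=-(p+q+1)\,v_1,\qquad a_1v_1=q\,v .
\]
Since $v_3=-d^+_{123}v$, this gives the formula. For the lower signs all six
brackets change sign, and so does each of the three factors.
\end{proof}

\begin{Lemma}\label{L:kernel}
The subspace $\La^-V\subset M(V)$ is $Q^+$-invariant. If $pq\neq0$, then every
$u\in\La^-V$ with $Q^+u=0$ lies in $V$.
\end{Lemma}

\begin{proof}
As $[Q^+,d_i^-]\subset s\ell(3)$ and $Q^+V=0$, the space $Q^+$ maps
$\La^-_mV$ to $\La^-_{m-1}V$. It remains to show that, for $pq\neq 0$ and
$m>0$, the $s\ell(3)$-module
\[
K=\{u\in\La^-_mV\mid Q^+u=0\}
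\]
is zero. The space $\La^-K$ is invariant under $s\ell(3)$. It is also
invariant under $Q^+$, because $[Q^+,d_i^-]\subset s\ell(3)$ and $Q^+K=0$.

If $K\neq0$, then the $s\ell(3)$-module $\{v\in V\mid d^-_{123}v\in\La^-K\}$
is non-zero by Remark~\ref{R:top}, so it contains a highest vector $v\neq0$.
Lemma~\ref{L:cubic} gives $v\in\La^-K$. This is impossible, since $\La^-K$
lies in degrees $\leq-m$.
\end{proof}

\section{The $s\ell(3)$-weights for which $M(V)$ can be degenerate.}
\label{S:main}

\begin{Theorem}[Kac and Rudakov]\label{T:main}
Let $V$ be a finite-dimensional irreducible $\fg_0$-module. If the
$E(3,6)$-module $M(V)$ is degenerate, then $V$ has $s\ell(3)$-highest weight
$(p,0)$ or $(0,q)$.
\end{Theorem}

\begin{proof}
Assume $pq\neq0$ and let $N$ be a non-zero submodule of $M(V)$. We must show
that $N\cap V\neq0$. Put $F=\{v\in V\mid e_3v=0\}$. This is an irreducible
$s\ell(3)$-module on which $h_3$ acts as the scalar $r$.

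By \eqref{E:PBW}, $h_3$ is diagonalizable on $M(V)$, hence on $N$, and its
eigenvalues are integers not exceeding $r+3$. Let $w\in N$ be an eigenvector
whose eigenvalue is the largest one occurring in $N$. The elements $f^+$ and
$e_3$ increase the eigenvalue by \eqref{E:sl2}, so
\[
d_i^+w=0,\qquad Q^+w=0,\qquad e_3w=0 .
\]

\smallskip
\emph{Step 1: $w\in\Sym\,d^+_{123}F$.}
Since $d_i^+w=0$ for all $i$, Remark~\ref{R:top} and \eqref{E:PBW} give
\[
w=\sum_{\al}d^+_{123}\,\pt^\al u_\al,\qquad u_\al\in\La^-V,
\]
where $\pt^\al$ runs over the monomials of $\Sym$. Let $a\in Q^+$. It
anticommutes with $d^+_{123}$ by \eqref{E:odd}. By \eqref{E:fields} we have
$[a,\pt^\al]\in\sum_id_i^+\Sym$, and so $d^+_{123}\,[a,\pt^\al]=0$. Therefore
\[
0=aw=-\sum_\al d^+_{123}\,\pt^\al\,(au_\al),\qquad au_\al\in\La^-V .
\]
By \eqref{E:PBW}, $Q^+u_\al=0$ for every $\al$, and Lemma~\ref{L:kernel} shows
that $u_\al\in V$. Finally, $e_3$ commutes with $d^+_{123}$ and with $\Sym$,
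so $e_3w=0$ implies $e_3u_\al=0$. Thus $u_\al\in F$.

\smallskip
\emph{Step 2: $N\cap d^+_{123}F\neq0$.}
For $u\in F$ the vector $(x_ih_3)\,d^+_{123}u$ has degree $-1$ and
$h_3$-weight $r+3$. The $h_3$-weights of $\fg_{-1}\otimes V$ are at most
$r+1$, so this vector is zero. Now \eqref{E:currents} gives, for $P\in\Sym$,
\[
(x_ih_3)\,P\,d^+_{123}u=-(r+3)\,P'_i\,d^+_{123}u ,
\]
where $P'_i$ is the derivative of the polynomial $P$ with respect to its
variable $\pt_i$. By Step~1, $w$ is a non-zero polynomial in
$\pt_1,\pt_2,\pt_3$ with coefficients in $d^+_{123}F$. Since $r+3\neq0$, all
its iterated partial derivatives lie in $N$. One of them is a non-zero
constant, that is, a non-zero element of $d^+_{123}F$.

\smallskip
\emph{Step 3: $N\cap V\neq0$.}
The $s\ell(3)$-module $d^+_{123}F\cong F$ is irreducible, so it lies in $N$ by
Step~2. Let $v$ be a highest vector of $F$. Applying Lemma~\ref{L:cubic} to
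$d^+_{123}v\in N$, we get $pq(p+q+1)\,v\in N$. Hence $v\in N$ and $N=M(V)$.
\end{proof}

\begin{Remark}
A homogeneous vector of negative degree that is killed by $L_+$ generates a
submodule lying in negative degrees. So the theorem also shows that for
$pq\neq0$ the module $M(V)$ has no singular vectors outside $V$. This is the
form in which it is used in \cite{KR3}.
\end{Remark}

\end{document}
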